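# Counting pattern-avoiding nonnesting permutations by adjacent transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde and Luo enumerated the nonnesting permutations of $\{1,1,2,2,\dots,n,n\}$ avoiding each set $\Lambda$ of at least two permutations of length 3, with a separate argument for each symmetry class. We derive their whole classification from one identity. The number in question is $\sum_\sigma 2^{\deg\sigma}$, where $\sigma$ ranges over the ordinary permutations avoiding $\Lambda$, and $\deg\sigma$ counts the adjacent transpositions after which $\sigma$ still avoids $\Lambda$. The identity has a short bijective proof, and evaluating it requires no recurrences. It also gives a bijection that they asked for, explaining the squared Fibonacci numbers. Fixing the underlying permutation in the same way, we recover all their counting formulas for patterns of length 4.

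## 1. Introduction

Write $[n]=\{1,\dots,n\}$, and write $\mathcal S_n$ for the set of permutations of $[n]$. A word *contains* a pattern $\tau$ if one of its subsequences is order-isomorphic to $\tau$, with equal letters corresponding to equal letters. Otherwise it *avoids* $\tau$.

A word with two copies of each element of $[n]$ is a *nonnesting permutation* if it avoids $1221$ and $2112$. Equivalently, the first copies of the letters and the second copies spell the same $\sigma\in\mathcal S_n$, called the *underlying permutation*. Joining equal letters by arcs, one can regard such a word as a nonnesting matching whose arcs are labeled by $\sigma$, as in Elizalde [4].

Following the work of Archer, Gregory, Pennington and Slayden [1] on noncrossing permutations, Elizalde and Luo [5] counted the nonnesting permutations avoiding each $\Lambda\subseteq\mathcal S_3$ with $|\Lambda|\ge2$; see also Luo's thesis [8]. Their proof treats fourteen classes one at a time, usually by cases according to the positions of the two copies of $1$ or of $n$. Three of the classes lead to systems of recurrences.

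We know of no other proof of this classification. Single patterns in $\mathcal S_3$ were later settled by Archer and Laudone [2] and by Cowan [3]. The work closest to ours concerns canon permutations, which have $k$ copies of each letter. Shankar [9] classifies avoidance of subsets of $\mathcal S_3$ for $n=3$ and all $k$, and the fact about the word $abcabc$ that we use is a special case of his analysis. Laudone [7], in counting canon permutations avoiding $\{112,132\}$, uses the same brackets as in (1) below, in a setting where $\sigma$ is forced to be decreasing.

Our observation is that, when $|\Lambda|\ge2$, only consecutive arcs can cross, and each crossing is allowed or forbidden independently of the others. This reduces the problem to the classes of ordinary permutations described by Simion and Schmidt [10].

Section 2 gives the complete proof of the classification. Section 3, which is not needed for it, treats the patterns of length 4 considered in [5]. Section 4 lists some questions. The formulas for individual sets of patterns are all due to Elizalde and Luo, but we use none of their results.

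We end with notation. Let $\mathcal S_n(\Lambda)$ and $\mathcal C_n(\Lambda)$ be the sets of ordinary and of nonnesting permutations on $[n]$ avoiding every pattern in $\Lambda$, and let $c_n(\Lambda)=|\mathcal C_n(\Lambda)|$. This number is unchanged if all the patterns are reversed, or all are complemented. We write $C_n$ for the Catalan numbers, $F_n$ for the Fibonacci numbers with $F_0=F_1=1$, and $\delta$ for the permutation $n\dots21$. Recall that $[n-1]$ has $F_n$ subsets with no two consecutive elements. Intervals $[a,b]$ consist of integers, and $n\ge1$ unless another range is given.

## 2. Patterns of length 3

The main theorem is the following.

**Theorem 2.1** (Elizalde and Luo [5]). *Let $\Lambda\subseteq\mathcal S_3$ with $|\Lambda|\ge2$. If $\Lambda$ contains $123$ and $321$, then $c_n(\Lambda)=0$ for $n\ge5$. Otherwise $\Lambda$ appears in Table 1, up to reversal and complementation, and $c_n(\Lambda)$ is as listed.*

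| $\Lambda$ | $c_n(\Lambda)$ | Theorem |
|---|---|---|
| $\{132,231\}$ | $2^n$, for $n\ge2$ | 2.3 |
| $\{132,312\}$, $\{123,213\}$ | $4\cdot3^{n-2}$, for $n\ge2$ | 2.4 |
| $\{132,213\}$ | $F_n^2$ | 2.5 |
| $\{123,231\}$ | $(n^2+5n-6)/2$, for $n\ge2$ | 2.6 |
| $\{123,132,213\}$ | $[x^n]\,\dfrac{1-x}{1-2x-2x^2+2x^3}$ | 2.7 |
| $\{123,213,231\}$ | $4(n-1)$, for $n\ge2$ | 2.8 |
| $\{123,213,312\}$, $\{132,213,312\}$ | $n+2$, for $n\ge2$ | 2.8 |
| $\{123,231,312\}$ | $n$, for $n\ge3$ | 2.8 |
| $\{123,132,213,231\}$ | $4$, for $n\ge2$ | 2.8 |
| $\{123,132,231,312\}$, $\{132,213,231,312\}$ | $2$, for $n\ge3$ | 2.8 |
| $\{123,132,213,231,312\}$ | $1$, for $n\ge3$ | 2.8 |

*Table 1. The fourteen symmetry classes.*

To see that the list is complete, note that the four symmetries act simply transitively on $N=\{132,213,231,312\}$. The subsets of $N$ of sizes $2,3,4$ therefore form $3+1+1$ classes. If $\Lambda$ has exactly one monotone pattern, we may take it to be $123$. The remaining symmetry, reverse-complement, exchanges $132$ with $213$ and $231$ with $312$, so it has nine orbits on the nonempty subsets of $N$. Table 1 contains one set from each of these $5+9$ classes.

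### 2.1. Reduction to ordinary permutations

For $\sigma\in\mathcal S_n$ and $i\in[n-1]$, let $\sigma s_i$ be the result of exchanging $\sigma_i$ and $\sigma_{i+1}$. If $\sigma\in\mathcal S_n(\Lambda)$, call $i$ *free* when $\sigma s_i\in\mathcal S_n(\Lambda)$. The number of free indices is the degree $\deg\sigma$ in the graph $G_n(\Lambda)$ on $\mathcal S_n(\Lambda)$ whose edges are the pairs $\{\sigma,\sigma s_i\}$.

Double each letter of $\sigma$, and bracket the result as

$$\sigma_1\,(\sigma_1\sigma_2)\,(\sigma_2\sigma_3)\cdots(\sigma_{n-1}\sigma_n)\,\sigma_n. \tag{1}$$

For $X\subseteq[n-1]$, let $w(\sigma,X)$ be obtained by reversing the $i$th bracket for each $i\in X$. For example, $w(2314,\{1,2\})=2\,(32)(13)(14)\,4$.

**Theorem 2.2.** *Let $\Lambda\subseteq\mathcal S_3$ with $|\Lambda|\ge2$. Then $w$ is a bijection from the pairs $(\sigma,X)$, where $\sigma\in\mathcal S_n(\Lambda)$ and $X$ is a set of free indices of $\sigma$, to $\mathcal C_n(\Lambda)$. In particular,*

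$$c_n(\Lambda)=\sum_{\sigma\in\mathcal S_n(\Lambda)}2^{\deg\sigma}. \tag{2}$$

*Proof.* In $w(\sigma,X)$, the first copies and the second copies both spell $\sigma$. So this word is nonnesting, and it determines $\sigma$ and $X$.

Let $\pi\in\mathcal C_n(\Lambda)$ have underlying permutation $\sigma$. The word $abcabc$ contains every ordering of $a,b,c$ except $cba$. Since $|\Lambda|\ge2$, it cannot be a subsequence of $\pi$. Hence the second copy of $\sigma_i$ precedes the first copy of $\sigma_{i+2}$. If $B_i$ consists of the second $\sigma_i$ and the first $\sigma_{i+1}$, it follows that both entries of $B_i$ precede both entries of $B_{i+1}$. Thus $\pi=w(\sigma,X)$ for some $X$.

It remains to decide when $w(\sigma,X)$ avoids $\Lambda$. Two of its entries appear in the order opposite to their order in $\sigma$ only if they form a reversed bracket. The brackets are disjoint, so three entries include at most one whole bracket. Every subsequence of three distinct letters is therefore a subsequence of $\sigma$, or of $\sigma s_i$ for some $i\in X$. Conversely, each of these permutations is a subsequence of $w(\sigma,X)$. So $w(\sigma,X)$ avoids $\Lambda$ exactly when $\sigma$ and all the $\sigma s_i$ with $i\in X$ do. ∎

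For example, $G_3(132,213)$ consists of the isolated vertex $123$ and the path $231,321,312$. Hence $c_3(132,213)=1+2+4+2=9$.

### 2.2. Avoiding two patterns

Every permutation of length at least 5 contains $123$ or $321$, by Erdős and Szekeres [6]. So if $\Lambda$ contains both patterns, the sum (2) is empty for $n\ge5$. In the other cases we recall the description of $\mathcal S_n(\Lambda)$, which goes back to [10], and read off the free indices.

**Theorem 2.3.** *If $n\ge2$, then $c_n(132,231)=2^n$.*

*Proof.* A permutation avoids both patterns when no entry has smaller entries on both sides. It is thus built from $1$ by placing each of $2,\dots,n$ at the left or right end, in $2^{n-1}$ ways. Exchanging adjacent entries $u<v$ keeps all the entries below $v$ on one side of $v$ exactly when $v=2$. Since $1$ and $2$ are always adjacent, every degree is $1$. ∎

**Theorem 2.4.** *If $n\ge2$, then $c_n(132,312)=c_n(123,213)=4\cdot3^{n-2}$.*

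*Proof.* A permutation avoids $132$ and $312$ when each $\sigma_i$ with $i\ge2$ is above all earlier entries or below all of them. Record these choices as an arbitrary sequence of signs $\epsilon_2,\dots,\epsilon_n$. The index $1$ is free. An index $i\ge2$ is free if $\epsilon_i\ne\epsilon_{i+1}$, and otherwise $\sigma_1\sigma_{i+1}\sigma_i$ is a forbidden pattern. Choosing the signs from left to right, (2) becomes $2\cdot2\cdot(1+2)^{n-2}$.

For the second pair, let $e_i$ count the smaller entries to the left of $\sigma_i$. The permutations avoiding $123$ and $213$ correspond to the sequences with $e_1=0$ and $e_2,\dots,e_n\in\{0,1\}$. An adjacent exchange affects only the count of the larger entry. If $\sigma_i<\sigma_{i+1}$, which forces $e_i=0$, this count drops. If $\sigma_i>\sigma_{i+1}$, it rises to $e_i+1$. So $i\in[n-1]$ is free exactly when $e_i=0$, and (2) becomes $2\cdot(2+1)^{n-2}\cdot2$. ∎

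The next proof gives the bijection requested in [5, Section 4].

**Theorem 2.5.** *The set $\mathcal C_n(132,213)$ is in bijection with the ordered pairs of subsets of $[n-1]$, each having no two consecutive elements. Hence $c_n(132,213)=F_n^2$.*

*Proof.* In $\sigma\in\mathcal S_n(132,213)$, the entries before $n$ increase and exceed those after $n$. Iterating, the class consists of the concatenations of increasing runs in which each run lies below the previous one. Such a permutation is determined by its ascent set $A=\{i:\sigma_i<\sigma_{i+1}\}$, an arbitrary subset of $[n-1]$.

We claim that $i$ is free exactly when $i-1,i+1\notin A$. If this holds, the exchange turns a run of length two into two runs of length one, or the reverse. If $i-1\in A$, the exchange turns the pattern $123$ or $231$ of $\sigma_{i-1}\sigma_i\sigma_{i+1}$ into $132$ or $213$. The case $i+1\in A$ follows by reverse-complement.

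By Theorem 2.2, we are counting pairs $(A,X)$ of subsets of $[n-1]$ such that no element of $A$ differs by $1$ from an element of $X$. Let $A$ and $X$ trade their even elements. This is an involution, and the condition now says that neither set has two consecutive elements. ∎

**Theorem 2.6.** *If $n\ge2$, then $c_n(123,231)=(n^2+5n-6)/2$.*

*Proof.* A permutation $\alpha1\gamma$ avoids both patterns exactly when $\alpha$ and $\gamma$ decrease and the values in $\gamma$ form an interval. So the class consists of $\delta$ and the permutations

$$\rho_{i,j}=n(n-1)\dots(j+1)\ \ i(i-1)\dots1\ \ j(j-1)\dots(i+1),\qquad 1\le i<j\le n.$$

The pairs of values appearing in increasing order in $\rho_{i,j}$ form the rectangle $[1,i]\times[i+1,j]$, and $\delta$ has no such pairs. An adjacent exchange adds or removes one pair. If one rectangle contains another, they have the same $i$, and their sizes differ by a multiple of $i$. Hence $G_n(123,231)$ is the path $\delta,\rho_{1,2},\dots,\rho_{1,n}$ together with $\binom{n-1}2$ isolated vertices. The sum (2) is $4(n-1)+\binom{n-1}2$. ∎

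### 2.3. Avoiding three or more patterns

Enlarging $\Lambda$ replaces $G_n(\Lambda)$ by an induced subgraph, so we already know all the edges.

**Theorem 2.7.** *With $c_0=1$,*

$$\sum_{n\ge0}c_n(123,132,213)\,x^n=\frac{1-x}{1-2x-2x^2+2x^3}.$$

*Proof.* In the proof of Theorem 2.5, avoiding $123$ means that $A$ has no two consecutive elements, and free exchanges preserve this property. So we count pairs $(A,X)$ in which no element of $A$ differs by $1$ from an element of $A\cup X$.

Cut $[n]$ between $i$ and $i+1$ for every $i\notin A\cup X$. The index inside a piece of size two lies in $A$, in $X$, or in both. The indices inside a larger piece lie in $X$ only. The generating function is therefore $1/\bigl(1-(x+3x^2+x^3+x^4+\cdots)\bigr)$, which is the stated one. ∎

**Theorem 2.8.** *The formulas for the last eight sets in Table 1 hold.*

*Proof.* The permutation $\rho_{i,j}$ avoids $213$ exactly when $i=1$, avoids $132$ exactly when $j=i+1$, and avoids $312$ exactly when $j=n$. For $n$ in the stated ranges, this gives the following subgraphs of $G_n(123,231)$.

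| Patterns added to $\{123,231\}$ | Graph | Sum (2) |
|---|---|---|
| $213$ | a path on $n$ vertices | $4(n-1)$ |
| $132$ | one edge and $n-2$ isolated vertices | $n+2$ |
| $312$ | $n$ isolated vertices | $n$ |
| $132,213$ | one edge | $4$ |
| $132,312$ | two isolated vertices | $2$ |
| $132,213,312$ | one vertex | $1$ |

The second row is the reverse-complement of $\{123,213,312\}$.

The reverse-complement of $\{132,213,312\}$ is $\{132,213,231\}$, whose avoiders are $n\dots(k+1)\,12\dots k$ for $k\in[n]$. By the proof of Theorem 2.3, an edge must exchange $1$ and $2$. So the only edge joins $k=1$ and $k=2$, and the sum is $n+2$. Forbidding $312$ as well leaves $k=1$ and $k=n$, which are isolated for $n\ge3$. ∎

This completes the proof of Theorem 2.1.

## 3. Patterns of length 4

Three arcs may now cross each other, so we need to encode arbitrary nonnesting matchings. If $\pi$ has underlying permutation $\sigma$, let $h(i)$ be the number of first copies that precede the second $\sigma_i$. Then $h$ is weakly increasing and $i\le h(i)\le n$. Call such a function a *shape*.

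Shapes are the usual encoding of the $C_n$ Dyck words, obtained here by writing $\mathtt u$ for first copies and $\mathtt d$ for second copies. The map $\pi\mapsto(\sigma,h)$ is a bijection onto all pairs of a permutation and a shape. For $i<j$, write $i\sim j$ if the $i$th and $j$th arcs cross, that is, if $j\le h(i)$.

The restriction of $\pi$ to two letters, named in their order in $\sigma$, is $aabb$ or $abab$. So $\pi$ avoids $112$ exactly when $\sigma=\delta$, and avoids $121$ exactly when no arcs cross. As in [5], this gives $c_n(112)=C_n$ and $c_n(121)=n!$. For three letters we have the following.

**Lemma 3.1.** *Let $i<j<k$ and $abc=\sigma_i\sigma_j\sigma_k$. With $\{x,y,z\}=\{a,b,c\}$, the subsequences of $\pi$ of each form below are exactly those listed.*

| Form | Subsequences |
|---|---|
| $xyyz$ | $abbc$ |
| $xxyz$ | $aabc$; also $aacb$ if $j\sim k$ and $i\not\sim k$ |
| $xyzz$ | $abcc$; also $bacc$ if $i\sim j$ and $i\not\sim k$ |
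| $xyzy$ | $abcb$ and $acbc$ if $j\sim k$; also $bcac$ if $i\sim k$ |
| $xyzx$ | $bacb$ if $i\sim j\sim k$ and $i\not\sim k$; $abca$, $bcab$ and $cabc$ if $i\sim k$ |

*Proof.* If $i\sim k$, the restriction of $\pi$ to these letters is $abcabc$. Otherwise it is $aabbcc$, $ababcc$, $aabcbc$ or $abacbc$, according as neither, only the first, only the second, or both of $i\sim j$ and $j\sim k$ hold. The table is read from these five words. ∎

Say that a triple $i<j<k$ *satisfies $L$* if $j\sim k$ implies $i\sim k$. Say that it *satisfies $R$* if $i\sim j$ implies $i\sim k$, or equivalently if $h(i)\notin[j,k-1]$. The first three rows of the lemma give the next statement.

**Corollary 3.2.** *Let $xyz\in\mathcal S_3$. Then $\pi$ avoids*

- *$xyyz$ if and only if $\sigma$ avoids $xyz$;*
- *$xxyz$ if and only if $\sigma$ avoids $xyz$ and its occurrences of $xzy$ satisfy $L$;*
- *$xyzz$ if and only if $\sigma$ avoids $xyz$ and its occurrences of $yxz$ satisfy $R$.*

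### 3.1. Sets that do not restrict the shape

Suppose that $\Lambda$ consists of patterns of these three forms, and let $\Sigma\subseteq\mathcal S_3$ be obtained by merging the repeated letters. If every pattern on which Corollary 3.2 imposes $L$ or $R$ lies in $\Sigma$, then $h$ is arbitrary, so $c_n(\Lambda)=|\mathcal S_n(\Sigma)|\,C_n$. This is essentially the argument of [5, Section 3.1]. Counting the vertices of the graphs in Section 2 gives Table 2.

| $\Lambda$ | $c_n(\Lambda)$ |
|---|---|
| $\{1223,1332\}$, $\{1332,2113\}$, $\{1332,2331\}$, $\{1332,3112\}$, $\{1123,1132\}$, $\{1322,3122\}$ | $2^{n-1}C_n$ |
| $\{1223,2331\}$ | $\left(\binom n2+1\right)C_n$ |
| $\{1223,1332,2113\}$, $\{1123,1132,2133\}$ | $F_nC_n$ |
| $\{1223,1332,2331\}$, $\{1332,2113,2331\}$, $\{1223,1332,3112\}$, $\{1223,2331,3112\}$, $\{1123,1132,2331\}$, $\{1123,1132,3122\}$, $\{1332,2213,2231\}$ | $nC_n$ |

*Table 2. Sets for which the shape is arbitrary.*

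Likewise $c_n(xyyz)=C_n^2$, because $|\mathcal S_n(xyz)|=C_n$ for every $xyz\in\mathcal S_3$ (see [10]). Whenever $\Sigma$ contains $123$ and $321$, there is no choice for $\sigma$ if $n\ge5$, and so $c_n(\Lambda)=0$.

### 3.2. Other sets with adjacent repeated letters

**Theorem 3.3.** *The formulas in Table 3 hold.*

| Row | $\Lambda$ (family) | Conditions | $c_n(\Lambda)$ |
|---|---|---|---|
| 1 | $\{1132,2213,2231\}$ (II), $\{1233,1322,3122\}^\dagger$ (III) | $L_3$ | $C_{n+1}-1$ |
| 2 | $\{1123,1322,2331\}$ (I), $\{1322,2213,2231\}$ (II), $\{1223,2231,3112\}^\dagger$ (IV) | $R_2$ | $C_{n+1}-1$ |
| 3 | $\{1233,1322,2311\}$ (I), $\{1322,2133,2311\}$ (II), $\{1123,2231,3312\}^\dagger$ (IV) | $R_1,R_2,R_3$ | $n^2$ |
| 4 | $\{1332,2133,2311\}$ (II), $\{1123,2331,3312\}^\dagger$ (IV) | $R_1,R_3$ | $2n^2-3n+2$ |
| 5 | $\{1223,2231,3312\}^\dagger$ (IV) | $R_0,R_2,R_3$ | $(n^3+2n)/3$ |
| 6 | $\{1123,1132,2311\}$ (I) | $E,R_1$ | $(n^3+9n^2-10n)/6$, $n\ge2$ |
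| 7 | $\{1123,1322,2311\}$ (I) | $E,R_1,R_2$ | $(n^3+6n^2-7n+6)/6$ |
| 8 | $\{1233,1132,2311\}$ (I) | $E,R_1,R_3$ | $n^2+n-1$, $n\ge3$ |
| 9 | $\{1123,1132,3312\}^\dagger$ (III) | $E'$ | $(7n^2-17n+14)/2$, $n\ge2$ |
| 10 | $\{1132,2213,2311\}$ (II) | $R_1,L_3$ | $(n^3+6n^2-7n+6)/6$ |
| 11 | $\{1123,2311,3112\}^\dagger$ (IV) | $R_1,L_3,L_0$ | $(n^3+3n^2+8n-12)/6$, $n\ge2$ |
| 12 | $\{1123,2311,3122\}^\dagger$ (IV) | $R_1,L_3,L_0,L_1$ | $n^2+n-2$, $n\ge2$ |
| 13 | $\{1132,2133,2311\}$ (II) | $R_1,L_3,R_3$ | $n^2+n-2$, $n\ge2$ |
| 14 | $\{1123,2311,3312\}^\dagger$ (IV) | $R_1,L_3,R_3,L_0$ | $(n^2+7n-10)/2$, $n\ge2$ |

*Table 3. The families and conditions are defined in the proof. For a set marked $\dagger$, they refer to its reverse-complement.*

*Proof.* In each case $\mathcal S_n(\Sigma)$ is one of four classes of size $n$ found in Theorem 2.8. We index their elements by $0\le p\le n-1$ and set $q=n-p$.

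- (I) $\Sigma=\{123,132,231\}$, and $\sigma$ is $\delta$ with the entry $q$ moved to the end.
- (II) $\Sigma=\{132,213,231\}$, and $\sigma=n\dots(q+1)\,12\dots q$.
- (III) $\Sigma=\{123,213,231\}$, and $\sigma$ is $\delta$ with the entry $1$ moved to position $p+1$.
- (IV) $\Sigma=\{123,231,312\}$, and $\sigma=p\dots1\,n\dots(p+1)$.

Let $R_t$ (respectively $L_t$) be the condition that $R$ (respectively $L$) holds for every triple with exactly $t$ positions greater than $p$. Explicitly,

$$\begin{aligned}
R_0&:\ h(i)\notin[i+1,p-1]\text{ for } i\le p, &\qquad R_1&:\ h(i)\in\{i,n\}\text{ for } i<p,\\
R_2&:\ h(i)\notin[p+1,n-1]\text{ for } i\le p, & R_3&:\ h(i)\in\{i,n\}\text{ for } i>p.
\end{aligned}$$

Note that $R_1$ implies $R_0$. Condition $L_3$ says that $j\sim k$ with $j>p$ forces $p+1\sim k$. Equivalently, for some $b\in[q]$,

$$h(i)=\max(i,p+b)\quad\text{for all } i>p. \tag{3}$$

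The triples with $t=0,1,2,3$ have patterns $321,321,312,123$ in family II, and $321,213,132,321$ in family IV.

In family I, the occurrences of $312$ are the triples $(i,j,n)$ with $i\le p<j$, and those of $213$ are the triples $(i,j,n)$ with $i>p$. Imposing $R$ on them gives $R_2$ and $R_3$, respectively. All other triples have pattern $321$, and imposing $R$ on them gives $R_1$ together with

$$E:\ h(i)\in\{i,n-1,n\}\text{ for all } i.$$

In family III, the occurrences of $132$ are the triples starting at $p+1$, and imposing $L$ on them gives $L_3$. Those of $321$ are the triples $(i,j,k)$ with $i,j\ne p+1$, and imposing $R$ on them gives

$$E':\ h(i)\in\{i,n\}\text{ for } i\ne p,p+1,\quad\text{and}\quad h(p)\in\{p,p+1,n\}\text{ if } p\ge1.$$

Corollary 3.2 now gives the third column of Table 3. It remains to count the pairs $(p,h)$ in each row.

*Row 1.* By (3), the Dyck word ends in $\mathtt d^b(\mathtt{ud})^{q-b}$. Insert $\mathtt{ud}$ just before this suffix. This is a bijection onto the Dyck words of semilength $n+1$ other than $(\mathtt{ud})^{n+1}$, since each of those has a unique suffix $\mathtt{u}\mathtt d^{b+1}(\mathtt{ud})^r$ with $b\ge1$ and $r\ge0$.

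*Row 2.* If $p=0$ or $h(p)=p$, there are $C_pC_q$ shapes. Otherwise $h(p)=n$. Restricting to $[p+1]$ and replacing the value $n$ by $p+1$ then gives an arbitrary shape of size $p+1$ with $h(p)\ne p$. As in [5], the total is

$$\sum_{p=0}^{n-1}C_pC_{n-p}+\sum_{p=1}^{n-1}(C_{p+1}-C_p)=C_{n+1}-1.$$

*Row 3.* Call $h$ *basic* if $h(i)\in\{i,n\}$ for all $i$, which is what this row requires. A basic shape is determined by the first $i$ with $h(i)=n$, so there are $n^2$ pairs. Basic shapes satisfy $R$ on all triples, so in rows 4–9 we only count the additional pairs with $h$ not basic.

*Row 4.* Here $p\ge1$ and $p<h(p)<n$, so $h(i)=i$ for $i<p$. If $h(p)=p+1$, there are $q$ ways to continue. For each of the other $q-2$ values there is one way. Summing $2(q-1)$ over $p\ge1$ gives $(n-1)(n-2)$.

*Row 5.* Here $h(i)\in\{i,p,n\}$ for all $i$, and $h^{-1}(p)=[a,a']$ with $a<p$. The case $a'<p$ forces $h=n$ after $a'$ and gives $\binom p2$ shapes. The case $a'=p$ gives $(p-1)q$ shapes. Each of these sums to $\binom n3$ over $p\ge1$.

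*Rows 6–8.* By $E$, the shape is determined by $h^{-1}(n-1)=[a,a']$, where $a\le n-2$ and $a\le a'\le n-1$. Condition $R_1$ says that $p\le a$, giving $\sum_{a=1}^{n-2}(a+1)(n-a)$ pairs. Adding $R_2$ excludes $p=a$, leaving $\sum_{a=1}^{n-2}a(n-a)$. Adding $R_3$ instead forces $p=a=\min(a',n-2)$, leaving $n-1$ pairs for $n\ge3$.

*Row 9.* If $p+1<h(p+1)<n$, there are $2(q-2)$ choices on $[p+1,n]$, as in row 4. These are multiplied by two choices of $h(p)$ when $p\ge1$. Otherwise $h(p)=p+1$ with $1\le p\le n-2$, and there are $q$ choices. The total is $2(n-2)+\sum_{q=2}^{n-1}(5q-8)$.

*Rows 10–14.* The case $n=1$ of row 10 is trivial, so let $n\ge2$. Given (3), condition $R_3$ says that $b\in\{1,q\}$. By $R_1$, the pairs are of three kinds.

- We have $h(i)=i$ for all $i\le p$. There are $\binom{n+1}2$ such pairs, of which $2n-1$ satisfy $R_3$. All satisfy $L_0$ and $L_1$.
- We have $p\ge1$, $h(i)=i$ for $i<p$, and $p<h(p)\le p+b$. There are $\sum_{q=1}^{n-1}\binom{q+1}2=\binom{n+1}3$ such pairs, of which $\binom{n+1}2-2$ satisfy $R_3$. All satisfy $L_0$, while $L_1$ holds exactly for the $\binom n2$ pairs with $p=1$.
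- The shape is basic and first takes the value $n$ at some $a<p$. There are $\binom{n-1}2$ such pairs, all satisfying $R_3$. Condition $L_0$ holds exactly for the $n-2$ pairs with $a=1$, and these also satisfy $L_1$.

Adding the three contributions in each row gives the stated formulas. ∎

Sets in the same row are encoded by the same pairs $(p,h)$. This gives direct bijections for several of the equalities that [5, Section 4] asks to explain.

The next proof uses a generating tree, in the sense of West [11]. Call $\pi$ *full* if $\pi=\sigma\sigma$, that is, if $h(1)=n$.

**Theorem 3.4.** *The number $c_n(1322,2231)$ equals $\binom{2n}n-2^{n-1}$.*

*Proof.* By Corollary 3.2, $\sigma$ is built as in Theorem 2.3, its occurrences of $312$ satisfy $R$, and its occurrences of $213$ satisfy $L$. The class is closed under reversal, so for $n\ge2$ we reverse $\pi$ if necessary to have $\sigma_1=n$.

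Write $\sigma_n=n-s$, so that $\sigma$ begins with $n(n-1)\dots(n-s+1)$. Give $\pi$ the label $\ell=\min(h(1),s)$. Condition $R$ on $(1,s+1,n)$, when $s+1<n$, shows that $h(1)\le s$ unless $\pi$ is full.

Now add an arc for the letter $n+1$. A new first arc crosses the first $r$ old arcs, where $0\le r\le h(1)$, and $R$ requires exactly that $r\le s$ or $r=n$. This gives non-full children with labels $1,\dots,\ell+1$. If $\pi$ is full, it also gives a full child with label $\ell+1$.

For a new last arc, $(1,n,n+1)$ is an occurrence of $213$, so $L$ requires exactly that the arc cross nothing or everything. This gives a non-full child with label $1$ and, if $\pi$ is full, a full child with label $1$.

Let $K_n$ and $N_n$ be the sums of $t^\ell$ over the full and the non-full permutations of size $n$, with $K_1=1$ and $N_1=0$. Define linear maps by

$$\Phi(t^\ell)=t+(t+t^2+\dots+t^{\ell+1}),\qquad \Psi(t^\ell)=t+t^{\ell+1}.$$

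Then $K_{n+1}=\Psi K_n$ and $N_{n+1}=\Phi(N_n+K_n)$. This also holds for $n=1$, since $K_2=N_2=2t$.

Both $\Phi\Psi-\Phi$ and $\Psi^2$ send $t^\ell$ to $2t+t^2+t^{\ell+2}$. Hence $N_{n+1}+K_{n+2}=\Phi(N_n+K_{n+1})$, and so $N_n+K_{n+1}=\Phi^n(1)$. By induction on $k$, the value of $\Phi^k(t^\ell)$ at $t=1$ is $\binom{2k+\ell}k$, because

$$\binom{2k+1}{k}+\sum_{j=1}^{\ell+1}\binom{2k+j}k=\binom{2k+\ell+2}{k+1}.$$

Since $K_n(1)=2^{n-1}$, we get $N_n(1)+K_n(1)=\binom{2n}n-2^n+2^{n-1}$. ∎

### 3.3. Sets with non-adjacent repeated letters

**Theorem 3.5.** *If $n\ge2$, then $c_n(1132,3112,3121)=5\cdot3^{n-2}-1$.*

*Proof.* By Lemma 3.1, the class is described by four conditions:

- $\sigma$ avoids $132$ and $312$;
- every occurrence of $123$ satisfies $L$;
- every occurrence $(i,j,k)$ of $321$ has $j\not\sim k$;
- every occurrence $(i,j,k)$ of $231$ has $i\not\sim k$.

Encode $\sigma$ by signs as in Theorem 2.4, with $+$ for a new maximum, and append a last arc to a member of the class of size $n\ge2$. If the new arc crosses nothing, both signs are allowed. If it crosses only arc $n$, the requirement is that no triple $(i,n,n+1)$ be monotone, that is, $\epsilon_{n+1}\ne\epsilon_n$.

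Suppose that it crosses arcs $n-1$ and $n$. The last two conditions force $\epsilon_{n+1}=+$. We claim that the result is full, which is clear if $n=2$. If $n\ge3$, then $n-1\sim n$ prevents $(1,n-1,n)$ from being a $321$. So $(1,j,n+1)$ is a $123$ for some $j\in\{n-1,n\}$, and $L$ gives $1\sim n+1$.

The class has two full members of size $n+1$, with $\sigma=123\dots(n+1)$ and $\sigma=213\dots(n+1)$. Thus $c_{n+1}=3c_n+2$, and $c_2=4$ gives the formula. ∎

**Theorem 3.6.** *With $c_0=1$, the following hold:*

$$c_n(1231,1321,2132,2312,3123,3213)=n!\,F_n,$$

$$\sum_{n\ge0}c_n(1231,1321)\frac{x^n}{n!}=\frac2{3-e^{2x}},$$

$$\sum_{n\ge0}c_n(1231,1321,2113)\,x^n=\frac{1+2x-\sqrt{1-8x+4x^2}}{6x}.$$

*Proof.* Every word $abcabc$ contains $1231$ or $1321$. So in all three cases $\pi=w(\sigma,X)$, as in the proof of Theorem 2.2. By Lemma 3.1, its subsequences of the form $xyzx$ are the words $\sigma_i\sigma_{i-1}\sigma_{i+1}\sigma_i$ with $i-1,i\in X$.

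In the first case all of these are forbidden. So $\sigma$ is arbitrary and $X$ has no two consecutive elements.

In the second case, $i-1,i\in X$ is forbidden only when $\sigma_i$ is a *valley*, meaning $\sigma_{i-1}>\sigma_i<\sigma_{i+1}$. Cutting $\sigma$ at the indices outside $X$ gives an arbitrary sequence of nonempty blocks without valleys. A set of $m$ values has $2^{m-1}$ such arrangements, so the exponential generating function is $1/\bigl(1-(e^{2x}-1)/2\bigr)$.

In the third case $\sigma$ also avoids $213$. So $\sigma=\alpha1\gamma$, where $\alpha$ and $\gamma$ avoid $213$ and all entries of $\alpha$ exceed those of $\gamma$. The neighbors of $1$ are not valleys, so the conditions inside $\alpha$ and $\gamma$ are independent. There are $1$, $2$ or $3$ choices for $X$ next to the entry $1$, according as zero, one or both of $\alpha,\gamma$ are nonempty. The generating function $B$ thus satisfies

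$$B=1+x\bigl(1+4(B-1)+3(B-1)^2\bigr),$$

whose power series solution is the stated one. ∎

## 4. Further research

For a single pattern in $\mathcal S_3$, the proof of Theorem 2.2 shows that (2) counts the avoiders with no three mutually crossing arcs. It would be interesting to find an extension that counts all avoiders and recovers the generating functions of [2] and [3]. One may also look for an analogue of (2) for canon permutations, extending the classification in [9] beyond three letters.

Finally, we have not addressed the descent polynomials or the conjectures in [5, Section 4]. Corollary 3.2 turns four of those conjectures into problems about shapes satisfying $L$ or $R$ on prescribed triples.
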